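\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Ot}{\widetilde O}
\newcommand{\rhohat}{\widehat\rho}
\newcommand{\capa}{\operatorname{cap}}

\title{Faster Dynamic 3-Spanners\\ against Adaptive Adversaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the fully dynamic $3$-spanner problem, an $n$-vertex graph undergoes edge insertions and deletions, and we must maintain a subgraph with $\Ot(n^{3/2})$ edges that stretches every distance by a factor of at most three. This size is optimal up to logarithmic factors.

If the updates are fixed in advance, polylogarithmic update time suffices (Baswana, Khurana, and Sarkar, 2012). If an adaptive adversary chooses them while watching the spanner, the best known update time was $\Ot(n^{1/2})$ (Bhattacharya, Saranurak, and Sukprasert, 2022).

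We give a randomized algorithm with $\Ot(n^{1/6})$ amortized update time against adaptive adversaries, the first to go polynomially below $\sqrt n$. It adapts the hidden witness lists that Chen, Fan, and Zhang (2026) developed for dynamic maximal independent set. These lists let us replace spanner edges at random without examining the edges that depend on them.
\end{abstract}

\tableofcontents

\section{Introduction}

A dynamic graph algorithm keeps a solution up to date while the edges of a graph change. For many basic problems, the fastest such algorithms are randomized and assume that the changes do not depend on their output. Much recent work seeks to remove this assumption, for example for maximal matching~\cite{CKS26}, vertex coloring~\cite{AY26,GH26}, maximal independent set~\cite{CFZ26}, and graph sparsification~\cite{BBG22}.

We take up this task for spanners~\cite{PS89}. Let $G$ be a simple undirected graph on $n$ vertices. A subgraph $H$ is a \emph{$t$-spanner} of $G$ if the endpoints of every edge of $G$ are at distance at most $t$ in $H$. The number $t$ is the \emph{stretch}. Every graph has a $(2k-1)$-spanner with $O(n^{1+1/k})$ edges~\cite{ADDJS93}. Stretch three is the smallest that always permits a subquadratic size, and here the bound $O(n^{3/2})$ is tight: the incidence graph of a projective plane has $\Omega(n^{3/2})$ edges and no proper $3$-spanner. In the fully dynamic problem, $H$ must be stored explicitly and repaired after each edge insertion or deletion.

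Ausiello, Franciosa, and Italiano~\cite{AFI06} gave a deterministic algorithm for $3$-spanners of optimal size. Its amortized update time is linear in the maximum degree. Randomization does far better against an \emph{oblivious adversary}, whose update sequence is independent of the algorithm's coins. In that model, Baswana, Khurana, and Sarkar~\cite{BKS12} achieved polylogarithmic amortized update time with near-optimal size for every stretch $2k-1$; see also~\cite{FG19,BFH21}.

An \emph{adaptive adversary} sees $H$ before choosing each update. It can therefore always delete a spanner edge on which many other edges depend, and this defeats the oblivious algorithms. Bhattacharya, Saranurak, and Sukprasert~\cite{BSS22} singled out spanners as a prominent example of the gap between the two models. They closed the gap for the number of changes made to $H$. For running time, they obtained a $3$-spanner with $\Ot(n^{3/2})$ edges and $\Ot(\sqrt n)$ update time.\footnote{The notation $\Ot(\cdot)$ hides powers of $\log n$.} To our knowledge, no polynomially faster algorithm was known for this size and stretch, even with amortization. This leaves the following question.

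\begin{center}
\fbox{\parbox{0.93\linewidth}{\textbf{Open Problem}\\[3pt]
Is there a constant $\epsilon>0$ such that a $3$-spanner with $\Ot(n^{3/2})$ edges can be maintained against an adaptive adversary in $O(n^{1/2-\epsilon})$ amortized update time?}}
\end{center}

\subsection{Our Result}

The answer is yes: the exponent $1/2$ can be lowered to $1/6$.

\begin{theorem}\label{thm:main}
Let $G$ be an initially empty graph on $n$ vertices that undergoes polynomially many edge insertions and deletions chosen by an adaptive adversary. There is a randomized algorithm that explicitly maintains a subgraph $H$ of $G$ such that, with high probability, $H$ is at all times a $3$-spanner with $O(n^{3/2}\log^3 n)$ edges, and the amortized update time is $\Ot(n^{1/6})$.
\end{theorem}

The theorem does not close the gap to the oblivious model. Polylogarithmic update time remains open, and we do not treat larger stretch. Our time bound is amortized, whereas the $\Ot(\sqrt n)$ bound of~\cite{BSS22} holds in the worst case.

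\paragraph{The basic $\Ot(\sqrt n)$ algorithm.}
We start from the construction in~\cite{BSS22}. Divide the vertices into blocks of size $\sqrt n$. Each vertex $w$ keeps one edge $wa$ into every block in which it has a neighbor; we call $a$ its \emph{anchor}. Each pair of vertices in one block keeps one path of length two, if there is one; we call it a \emph{bridge}. An edge $wu$ is then spanned by $wa$ followed by the bridge from $a$ to $u$. To replace deleted bridges, the algorithm stores all common neighbors of every such pair. One edge update can change $\sqrt n$ of these sets.

\paragraph{Our approach.}
We store only a sample of the common neighbors, so some pairs lose their bridges and not every anchor works for every edge. We choose anchors at random and do not check them against the edges they are meant to span. This is safe for an edge as long as a constant fraction of the choices would work for it. To certify this, we use the main idea of Chen, Fan, and Zhang~\cite{CFZ26}. Each edge has a short private list of sampled witnesses, and it stays out of the spanner while enough of them survive. Reverse lists locate the witnesses that an update destroys.

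\paragraph{Structural challenges.}
The chosen anchors are public. The adversary can destroy exactly the bridges from these anchors to one vertex $u$, leaving the private witnesses intact. We cannot afford to visit all users of an anchor whenever one of its bridges is lost. Instead, we draw anchors in pairs and act only when both members of a pair have lost their bridges to the same vertex. An index keyed by anchor pairs detects this event more cheaply.

\paragraph{Adaptivity challenges.}
The output depends on the private lists, so the adversary may learn about them. Following~\cite{CFZ26}, we arrange that a list influences the algorithm only through a yes/no test, and that its first negative answer is also its last answer. A \emph{probabilistic game} then shows that the list is accurate throughout its use. A second game shows that the adversary cannot cheaply overload the index.

\subsection{Further Related Work}

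\subsubsection{Other Settings of Dynamic Spanners}

\paragraph{Worst-case update time.}
Against oblivious adversaries, Bodwin and Krinninger~\cite{BK16} gave the first sublinear worst-case bounds for stretch three and five. Bernstein, Forster, and Henzinger~\cite{BFH21} made the bound polylogarithmic for every constant stretch.

\paragraph{Larger stretch.}
Against adaptive adversaries, Bernstein et al.~\cite{BBG22} maintain a spanner of polylogarithmic stretch in polylogarithmic amortized time. Chuzhoy and Parter~\cite{CP25} deterministically obtain size $n^{1+\epsilon}$ and update time $n^{\delta}$ with a large constant stretch depending on $\epsilon$ and $\delta$. Neither result applies to stretch three.

\subsubsection{Techniques for Adaptive Adversaries}

\paragraph{Hidden witnesses.}
Chen, Fan, and Zhang~\cite{CFZ26} let a vertex stay outside a maximal independent set while a private sample of its dominating neighbors is nonempty. Our Lemma~\ref{lem:threshold} is a threshold version of their emptiness-query game and uses their observation that such a game has only one continuing path. Sampled witnesses were used earlier against adaptive adversaries for decremental shortest paths~\cite{EFGW21}.

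\paragraph{Resampling and rebuilding.}
Lemma~\ref{lem:rethrow} is a counting argument in the style of Moser and Tardos~\cite{MT10}. Dynamic forms of this method appear in~\cite{HMRST26,AY26}. We reduce to deletions by the logarithmic method~\cite{BS80}, as in~\cite{BKS12}, and we reinsert the edges that a structure gives up, as in~\cite{BBG22}.

\section{Technical Overview}\label{sec:overview}

The adversary sees every spanner reported so far. It does not see the algorithm's coins, internal data, or running times. We assume at most $n^{c_0}$ updates for a constant $c_0$. \emph{With high probability} means with probability at least $1-n^{-c}$, for a constant $c$ of our choice. This section is informal and ignores logarithmic factors.

\subsection{Stars, Anchors, and Bridges}

Put $b=\sqrt n$ and consider the edges entering one block of $b$ vertices. Standard rebuilding reduces the task to the following. Given $m$ such edges, span a constant fraction of them under deletions, using $b^2$ edges. The structure may also \emph{release} a constant number of edges per deletion, which are then reinserted elsewhere. Total time $mU$ for this task gives amortized update time $U$.

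We cut the edges into about $b^2$ stars, each with $\kappa\approx m/b^2\le b$ leaves in the block. Two edges of one star form a \emph{wedge}, which is a possible bridge between their leaves. There are about $m\kappa$ wedges. Storing them all gives the basic algorithm with $U=\kappa$, which we use when $\kappa\le b^{1/3}$.

\subsection{Hidden Witness Lists}

For larger $\kappa$, we sample each wedge with probability about $1/\kappa$ and take bridges only from this sample. A pair of leaves \emph{dies} when its sampled wedges are used up.

Consider the edge from the center of a star to its leaf $u$. Another leaf $a$ works as an anchor for this edge if the edge to $a$ is present and the pair $\{u,a\}$ is live. If a constant fraction of the leaves work for each edge of the star, then a few random anchors serve all $\kappa$ edges at once. A deleted anchor can then be replaced in constant time.

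Counting these leaves exactly would cost $\kappa$ per edge. Each edge therefore monitors only a few privately sampled ones, and it is released when too many of them fail. A deletion breaks only a few sampled wedges, each standing for $\kappa$ actual wedges. This is why it causes only a constant number of releases on average.

\subsection{Detecting Failed Anchors}

Anchors that were good when drawn can fail later. When $\{u,a\}$ dies, we could redraw the anchors of all stars anchored at $a$. There are about $b$ such stars and up to $b^2$ deaths, so this gives $U=b/\kappa$.

To do better, we draw anchors in pairs $(a,a')$ and file each star in the \emph{cell} $\{a,a'\}$. With $b^2$ stars and $b^2$ cells, a typical cell holds a constant number of stars. Each vertex $u$ keeps a list $D_u$ of the partners with which it has recently died. When $\{u,a\}$ dies, we redraw the stars in the cells $\{a,a'\}$ for $a'\in D_u$. Once $D_u$ reaches length $x$, we \emph{sweep} $u$: we redraw all of the roughly $b\kappa$ stars containing $u$, and empty $D_u$. A death then costs $x+b\kappa/x$ amortized time. Taking $x=\sqrt{b\kappa}$ gives total time
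\[
 b^2\sqrt{b\kappa}\approx m\sqrt{b/\kappa}.
\]
The smaller of $\kappa$ and $\sqrt{b/\kappa}$ is at most $b^{1/3}=n^{1/6}$.

\paragraph{Uneven cells.}
A pair that lies in many stars has a crowded cell. We give each pair a weight that measures this crowding. An anchor pair $(a,a')$ counts for $u$ only if $\{a,a'\}$ is a lightest side of the triangle $u,a,a'$. The cost of visiting its cell can then be charged to the two pairs that died. Every triangle has a lightest side, so the restriction loses only a constant factor.

\paragraph{Checkpoint: the full structure.}
The spanner consists of one bridge per live pair and the edges to the current anchors. The private lists ensure that a fresh draw of anchors serves every edge that has not been released. Cell lookups and sweeps force a new draw before the old one stops serving such an edge.

\subsection{Two Probabilistic Games}

The adversary would like to destroy most witnesses of an edge while sparing the sampled ones. However, until the edge is released, every test of its list has the same outcome. With all other randomness fixed, the execution up to the release therefore follows a single path that does not depend on the list. Ordinary concentration applies along this path.

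The adversary could also force a star to redraw until it lands in a chosen cell. We give each cell a capacity and redraw its occupants when it fills. These redraws might fill other cells, but the second game shows that they increase the total number of draws by only a logarithmic factor.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Sampling and concentration.}
Each element of an indexed set can be selected independently with a given probability in time $\Ot(1+s)$, where $s$ is the number selected, by skipping geometrically distributed gaps; see~\cite[Lemma~3.1]{CFZ26}. Let $Z$ be a sum of independent Bernoulli variables with mean $\mu$. Markov's inequality applied to $e^{Z}$ and $e^{-Z}$ gives, for $x\ge0$,
\begin{equation}\label{eq:chernoff}
 \Pr[Z>2\mu+x]\le e^{-x},\qquad \Pr[Z<\mu/2-x]\le e^{-x}.
\end{equation}
If there are $t$ summands, Hoeffding's inequality~\cite{Hoe63} gives $\Pr[|Z-\mu|>\epsilon t]\le2e^{-2\epsilon^2t}$.

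\paragraph{Probabilistic games.}
The first game models a witness list, and the second models the cells.

\begin{lemma}[Threshold-query game]\label{lem:threshold}
A player whose coins are independent of the sample plays at most $M$ rounds of the following game.
\begin{description}[font=\normalfont\itshape]
\item[Universe and sample.] Hidden elements $X_1,\dots,X_t$ are drawn independently and uniformly from a finite set $\Omega$. For $W\subseteq\Omega$, let $\rhohat(W)=|\{i:X_i\in W\}|/t$.
\item[Query.] The player names a set $W$ and a number $\theta$, and learns only whether $\rhohat(W)\ge\theta$.
\item[Termination.] The first no answer ends the game. The player may also stop earlier.
\end{description}
With probability at least $1-2Me^{-2\epsilon^2t}$, every set $W$ that is named, including the last, satisfies $\bigl|\rhohat(W)-|W|/|\Omega|\bigr|\le\epsilon$.
\end{lemma}

\begin{proof}
Fix the player's coins. Let $W_1,W_2,\dots$ be the at most $M$ sets that it would name if every answer were yes. These sets do not depend on the sample. Round $i$ of the actual game is played only if all earlier answers were yes, and then the set named is $W_i$. Apply Hoeffding's inequality to each $W_i$, without conditioning on the round being reached, and take a union bound.
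\end{proof}

\begin{lemma}[Rethrowing game]\label{lem:rethrow}
Consider the following game with $N$ balls and $J$ bins.
\begin{description}[font=\normalfont\itshape]
\item[Throws.] A throw of ball $g$ makes it occupy a random set of bins, drawn independently from a fixed distribution for $g$. Let $p_{g,j}$ be the probability that this set contains $j$, and put $\mu_j=\sum_gp_{g,j}$. Initially every ball is thrown once.
\item[Capacities.] Bin $j$ has an integer capacity $k_j\ge\max\{e^3\mu_j,\ln(4J)\}$.
\item[Moves.] The player may rethrow any one ball; this is a \emph{voluntary} rethrow. It may also choose a bin $j$ and $k_j$ balls currently occupying $j$, and rethrow them; these are $k_j$ \emph{forced} rethrows.
\end{description}
Let $\nu$ and $\varphi$ count the voluntary and forced rethrows so far. For every $\lambda\ge0$, with probability at least $1-2e^{-\lambda}$, we have $\varphi\le\nu\ln(4N)+\lambda$ at all times, however the player moves.
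\end{lemma}

\begin{proof}
Generate in advance an infinite table of independent throws for each ball. A \emph{transcript} is a finite sequence of records. A record is either a ball, describing a voluntary move, or a pair $(j,S)$ with $|S|=k_j$, describing a forced move.

A transcript $\tau$ determines which table entry each ball is using at each record. For $\tau$ to be playable, at every record $(j,S)$ the current entries of all balls in $S$ must contain $j$. The move discards these entries, so no entry is constrained twice. Hence $\tau$ is playable with probability at most
\[
 \pi(\tau)=\prod_{(j,S)\text{ in }\tau}\ \prod_{g\in S}p_{g,j}.
\]
The probability that some playable transcript has $\varphi>\nu\ln(4N)+\lambda$ is therefore at most
\[
 e^{-\lambda}\sum_\tau\pi(\tau)\,e^{\varphi(\tau)}(4N)^{-\nu(\tau)}.
\]
Each summand is a product with one factor per record. The sum of this factor over all possible records is at most
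\[
 \frac{N}{4N}+\sum_je^{k_j}\frac{\mu_j^{k_j}}{k_j!}
 \le\frac14+\sum_j\Bigl(\frac{e^2\mu_j}{k_j}\Bigr)^{k_j}
 \le\frac14+\sum_je^{-k_j}\le\frac12.
\]
Summing over the length of $\tau$ bounds the sum over transcripts by $\sum_{\ell\ge0}2^{-\ell}=2$.
\end{proof}

\section{Dynamic 3-Spanner}\label{sec:algorithm}

Set
\[
 b=\lceil\sqrt n\rceil,\qquad \lambda=\lceil(c_0+c+8)\ln n\rceil.
\]
We assume that $n$ exceeds a sufficiently large constant, so that in particular $b^{1/3}\ge\max\{\lambda,270\}$ and $\lambda\ge\ln(4b^2)$. For smaller $n$ we keep $H=G$. All ties are broken by fixed identifiers. An edge that is deleted and inserted again is treated as a new edge.

\subsection{Data Structures}\label{sec:structures}

\paragraph{Blocks.}
Number the vertices and partition them into at most $b$ \emph{blocks} of size at most $b$. An edge $\{w,u\}$ with $w<u$ has \emph{tail} $w$ and \emph{head} $u$, and it belongs to the block containing its head. A block has at most $nb\le b^3$ edges. Blocks are handled separately, so fix one block $B$.

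\paragraph{Pieces and levels.}
A \emph{piece} $P$ is created on a set $F$ of edges of the block and afterwards receives only deletions. At creation it \emph{accepts} a subset of $F$. After a deletion it may \emph{release} some accepted edges. An edge is \emph{active} in $P$ if it was accepted and has been neither deleted nor released.

The piece maintains a set $H_P$ of undeleted edges of $F$, which is meant to span its active edges. Edges that are not active may still be used in $H_P$. The piece reports its accepted edges, its released edges, and the changes to $H_P$, each in sorted order.

The block has levels $0,\dots,L$, where $L=\lceil\log_2b^3\rceil$, and each level is a list of pieces. Between updates, every edge of the block is active in exactly one piece. The output $H$ is the union of the sets $H_P$ over all pieces of all blocks, maintained with a multiplicity counter for each edge.

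\paragraph{Stars and wedges.}
Consider a piece on $F$, and put
\[
 m=|F|,\qquad\kappa=\lfloor m/(2b^2)\rfloor.
\]
If $\kappa=0$, the piece is \emph{trivial}: it accepts all of $F$ and keeps every undeleted edge of $F$ in $H_P$.

Otherwise, for each tail $w$, divide the edges of $F$ with tail $w$ into groups of exactly $\kappa$ edges, leaving fewer than $\kappa$ over. Each group $g$ is a \emph{star} with \emph{center} $w$ and \emph{leaf set} $L_g\subseteq B$, where $|L_g|=\kappa$. We write $(g,u)$ for the edge of $g$ with head $u$. Leftover edges are not accepted and are ignored. There are at most $n\kappa\le b^2\kappa\le m/2$ of them, and $m<4b^2\kappa$. So the number $N$ of stars satisfies
\begin{equation}\label{eq:stars}
 m/2\le N\kappa\le m,\qquad b^2\le N\le4b^2.
\end{equation}

A \emph{pair} is a set of two distinct vertices of $B$. A \emph{wedge} for the pair $\{u,a\}$ consists of the edges $(g,u)$ and $(g,a)$ of one star. It is \emph{intact} if neither edge has been deleted. Let $c(u,a)$ be the number of stars whose leaf sets contain both $u$ and $a$, and let $d_u$ be the number whose leaf sets contain $u$. The leaf sets and these numbers are fixed at creation. We have
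\begin{equation}\label{eq:degrees}
 \sum_ud_u=N\kappa,\qquad\sum_{a\ne u}c(u,a)\le\kappa d_u.
\end{equation}
The numbers $c(u,a)$ are used only in the analysis.

\paragraph{Exact pieces.}
If $1\le\kappa\le b^{1/3}$, the piece is \emph{exact}. It accepts all star edges and never releases any. Each pair stores the list of its intact wedges, with pointers from the edges to the wedges containing them. The set $H_P$ consists of the first undeleted edge of each star and the first intact wedge of each pair, when these exist.

If $\kappa>b^{1/3}$, the piece is \emph{sampled}. It has the remaining structures of this subsection.

\paragraph{Reserve lists and weights.}
At creation, sample each wedge independently with probability $\lambda/\kappa$. Let $s(u,a)$ be the number of wedges sampled for $\{u,a\}$; this number never changes. The \emph{reserve list} of the pair holds those sampled wedges that are still intact, and each edge points to the sampled wedges containing it.

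A pair is \emph{live} if $s(u,a)\ge\lambda$ and its reserve list is nonempty. It \emph{dies} when it changes from live to not live. The \emph{bridge} of a live pair is the first wedge in its reserve list. Every pair has the fixed \emph{weight}
\[
 z(u,a)=\Bigl\lceil\sqrt{1+s(u,a)/(\lambda\kappa)}\Bigr\rceil.
\]

\begin{definition}[Witnesses]\label{def:witness}
An ordered pair $(a,a')\in L_g\times L_g$ is a \emph{witness} for the star edge $e=(g,u)$ if
\begin{enumerate}[(i),nosep]
\item $u,a,a'$ are distinct and $z(a,a')\le\min\{z(u,a),z(u,a')\}$;
\item neither $(g,a)$ nor $(g,a')$ has been deleted; and
\item both $\{u,a\}$ and $\{u,a'\}$ are live.
\end{enumerate}
Let $W(e)$ be the current set of witnesses for $e$, and put $\rho(e)=|W(e)|/\kappa^2$. The set $W(e)$ can only shrink.
\end{definition}

\paragraph{Witness lists and reverse lists.}
At creation, each star edge $e=(g,u)$ receives a private list $A_e$ of $t=1250\lambda$ independent uniform elements of $L_g\times L_g$. A counter maintains $\rhohat(e)$, the fraction of entries of $A_e$ that lie in $W(e)$. Each entry $(a,a')$ that is initially a witness is recorded in four \emph{reverse lists}: those of the edges $(g,a)$ and $(g,a')$, and those of the pairs $\{u,a\}$ and $\{u,a'\}$. These lists are used only to update the counters.

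\paragraph{Anchors and cells.}
Each star $g$ holds $R=13\lambda$ \emph{anchor pairs}. To \emph{draw} $g$ is to replace them by $R$ fresh independent uniform elements of $L_g\times L_g$. The \emph{cell} of a pair $\{a,a'\}$ is the set of stars that currently have $(a,a')$ or $(a',a)$ as an anchor pair. Its capacity is
\[
 \capa(a,a')=1100\lambda\,z(a,a')^2.
\]
The set $H_P$ consists of the edges of all bridges, together with every undeleted edge $(g,a)$ such that $a$ occurs in an anchor pair of $g$.

\paragraph{Recent deaths.}
Each $u\in B$ has a list $D_u$ of vertices of $B$, initially empty, and stores the sum $Y_u=\sum_{a\in D_u}z(u,a)$.

\subsection{Algorithm Description}

\subsubsection{Updating a Block}

The block keeps a counter $j$, initially zero. To \emph{place} an edge $e$, perform these steps.
\begin{enumerate}[(1)]
\item Increment $j$, and let $i\le L$ be the largest integer such that $2^i$ divides $j$.
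\item Let $F$ consist of $e$ and all edges active in the pieces of levels $0,\dots,i$. Discard these pieces.
\item While $F\ne\emptyset$, create a piece on $F$ with fresh randomness, add it to level $i$, and remove its accepted edges from $F$.
\end{enumerate}
An inserted edge is placed. A deleted edge is passed to every current piece of its block, and then the edges released by these pieces are placed one at a time. A piece ignores the deletion of an edge that it does not store. Trivial and exact pieces process a deletion by removing the edge and the wedges containing it.

\subsubsection{Updating a Sampled Piece}

To \emph{resolve overflows}, repeat the following while some cell $\{a,a'\}$ holds at least $\capa(a,a')$ stars: choose exactly $\capa(a,a')$ of its stars and draw each of them. These draws are \emph{forced}. We keep the full cells in a list, so finding one requires no search.

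\paragraph{Creation.}
Build the stars, reserve lists, weights, witness lists, and reverse lists. \emph{Test} every star edge $e$, accepting it if $\rhohat(e)\ge9/50$. Then draw every star once and resolve overflows.

\paragraph{Deletion of a star edge $(g,x)$.}
\begin{enumerate}[(1)]
\item \emph{Update the bridges.} Record that $(g,x)$ is deleted. Remove the sampled wedges containing it from their reserve lists, update the affected bridges, and collect the pairs that die.

\item \emph{Update the witnesses.} Traverse the reverse lists of $(g,x)$ and of the pairs that died. For every entry that has just ceased to be a witness, decrease the corresponding counter once. After all counters are updated, \emph{test} every active edge $e$, releasing it if $\rhohat(e)<5/50$. Only edges whose counters changed need to be inspected.

\item \emph{Mark stars.} Mark $g$. For each pair that died, process both of its orderings $(u,a)$, one at a time, as follows.
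\begin{enumerate}[(a)]
\item \emph{Sweep.} If $Y_u+z(u,a)\ge\sqrt{d_u}$, mark every star whose leaf set contains $u$, and empty $D_u$.
\item \emph{Lookup.} Otherwise, for every $a'\in D_u$ with $z(a,a')\le\min\{z(u,a),z(u,a')\}$, mark all stars in the cell $\{a,a'\}$. Then append $a$ to $D_u$.
\end{enumerate}

\item \emph{Draw new anchors.} Draw each marked star once and clear the marks. These draws are \emph{voluntary}. Then resolve overflows.
\end{enumerate}
Cells do not change during Step~(3), so every cell visited there holds fewer stars than its capacity.

\subsection{Proof of Correctness}

We first isolate the properties of the random choices that the analysis needs. A sampled piece is \emph{good} if the following hold throughout its lifetime.
\begin{enumerate}[(I)]
\item \emph{Accurate reserves.} Every pair satisfies
\[
 \frac{\lambda\,c(u,a)}{2\kappa}-\lambda\le s(u,a)\le\frac{2\lambda\,c(u,a)}{\kappa}+\lambda,
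\]
and every edge lies in at most $3\lambda$ sampled wedges.
\item \emph{Accurate tests.} Whenever an edge $e$ is tested, $|\rhohat(e)-\rho(e)|\le1/50$.
\item \emph{Successful draws.} Whenever a star is drawn, each of its edges $e$ with $\rho(e)\ge2/25$ has one of the new anchor pairs in $W(e)$.
\item \emph{Few forced draws.} At all times, the numbers $\nu$ and $\varphi$ of voluntary and forced draws satisfy $\varphi\le\nu\ln(4N)+\lambda$.
\end{enumerate}
Trivial and exact pieces are always considered good. Property~(IV) implies that resolving overflows terminates.

We record the consequences of~(I). For one pair, abbreviate $c(u,a)$, $s(u,a)$, and $z(u,a)$ to $c$, $s$, and $z$. The lower bound on $s$ gives $c\le2\kappa(s+\lambda)/\lambda$. Hence
\begin{equation}\label{eq:codegree}
 s<\lambda\ \Longrightarrow\ c<4\kappa,\qquad\qquad s\ge\lambda\ \Longrightarrow\ c\le4\kappa s/\lambda.
\end{equation}
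Also $1+s/(\lambda\kappa)\le z^2\le4\bigl(1+s/(\lambda\kappa)\bigr)$. Combining this with the two bounds in~(I) gives
\begin{equation}\label{eq:weights}
 c/\kappa^2\le2z^2,\qquad z^2\le8(1+c/\kappa^2).
\end{equation}

\begin{lemma}[Stretch and size]\label{lem:stretch}
In a good piece, after creation and after every deletion, $H_P$ has $O(b^2\log n)$ edges and contains a walk of length at most three between the endpoints of every active edge.
\end{lemma}

\begin{proof}
A trivial piece stores all of its fewer than $2b^2$ edges.

In an exact piece, $|H_P|\le N+b^2$. Let $(g,u)$ be active, and let $(g,a)$ be the edge kept for $g$. If $a=u$, we are done. Otherwise, $g$ has an intact wedge for $\{u,a\}$, so $H_P$ contains some wedge for this pair. That wedge and $(g,a)$ form the required walk.

In a sampled piece, $|H_P|\le2RN+b^2=O(b^2\log n)$. Let $e=(g,u)$ be active, and consider the most recent draw of $g$. Draws take place after tests, so $e$ had just passed a test, and $W(e)$ had not changed in between. By~(II), $\rho(e)\ge4/50$ at that draw. By~(III), some current anchor pair $(a,a')$ of $g$ was then a witness for $e$.

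Deleting any edge of $g$ causes a new draw of $g$. So $(g,a)$ and $(g,a')$ are still present, and both are in $H_P$. It suffices to show that $\{u,a\}$ or $\{u,a'\}$ is still live, since its bridge then completes the walk.

Suppose both pairs have died. They were live at the most recent draw of $g$, so they died during later deletions, and $g$ was not marked during any later deletion. By symmetry, assume that Step~(3) processed $(u,a')$ before $(u,a)$. A sweep of $u$ would have marked $g$, so there was no such sweep at or between these two moments. Thus $a'$ was appended to $D_u$ and was still there when $(u,a)$ was processed by a lookup. Condition~(i) of Definition~\ref{def:witness} shows that this lookup visited the cell $\{a,a'\}$. That cell contained $g$, so $g$ was marked, a contradiction.
\end{proof}

\begin{lemma}[Acceptance]\label{lem:accept}
A good piece accepts at least $m/16$ edges.
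\end{lemma}

\begin{proof}
For trivial pieces this is immediate, and for exact pieces it follows from~\eqref{eq:stars}. Consider a sampled piece at creation.

In any set of three leaves of a star, call a pair of minimum weight $\{a,a'\}$ and the third leaf $u$. Both orderings of $a,a'$ satisfy condition~(i) for $(g,u)$. So at least $2N\binom\kappa3$ tuples $(g,u,a,a')$ satisfy~(i). Condition~(ii) holds for all of them.

A pair that is not live at creation has $s<\lambda$, and so lies in fewer than $4\kappa$ stars by~\eqref{eq:codegree}. There are at most $b^2$ choices for the ordered pair $(u,a)$ and at most $\kappa$ for $a'$, and the roles of $a$ and $a'$ are symmetric. Thus at most $2\cdot b^2\cdot4\kappa\cdot\kappa\le8N\kappa^2$ tuples violate~(iii). Since $\kappa\ge270$,
\[
 \sum_e|W(e)|\ge N\kappa^3\Bigl(\frac13-\frac9\kappa\Bigr)\ge\frac3{10}N\kappa^3.
\]
The average of $\rho(e)$ over the $N\kappa$ star edges is therefore at least $3/10$. As $\rho(e)\le1$, at least one eighth of these edges have $\rho(e)\ge1/5$. By~(II), they have $\rhohat(e)\ge9/50$ and are accepted. Finally, $N\kappa/8\ge m/16$.
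\end{proof}

\begin{lemma}[Releases]\label{lem:release}
During its first $h$ deletions, a good piece releases at most $1250h$ edges.
\end{lemma}

\begin{proof}
Only sampled pieces release edges. By~(II), an edge has $\rho(e)\ge8/50$ when it is accepted and $\rho(e)<6/50$ when it is released. So every released edge has lost at least $\kappa^2/25$ witnesses. We bound the total loss over all star edges.

Deleting $(g,x)$ makes condition~(ii) fail for at most $2\kappa$ witnesses of each of the $\kappa$ edges of $g$. This accounts for at most $2\kappa^2h$ losses.

The death of $\{u,a\}$ affects the edges $(g,u)$ and $(g,a)$ in $c(u,a)$ stars, and each of these loses at most $2\kappa$ witnesses. All $s(u,a)\ge\lambda$ sampled wedges of a pair that died have been broken. By~(I), the $h$ deletions break at most $3\lambda h$ sampled wedges. Using~\eqref{eq:codegree},
\[
 \sum_{\{u,a\}\text{ died}}c(u,a)\le\frac{4\kappa}{\lambda}\sum_{\{u,a\}\text{ died}}s(u,a)\le12\kappa h.
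\]
Deaths therefore account for at most $4\kappa\cdot12\kappa h$ losses. The total loss is at most $50\kappa^2h$, and dividing by $\kappa^2/25$ proves the lemma.
\end{proof}

\subsection{Probabilistic Properties against Adaptive Adversaries}

We now show that a piece is good with high probability. A \emph{strategy} chooses each deletion from the earlier reports of the piece, using coins independent of those of the piece. The adversary together with the rest of our algorithm is such a strategy.

\begin{lemma}\label{lem:good}
For every input $F$ and every strategy, a sampled piece is good with probability at least $1-n^6e^{-\lambda}$.
\end{lemma}

\begin{proof}
The piece processes at most $m\le b^3$ deletions of star edges. We treat the four properties in the order (I), (II), (IV), (III).

\medskip\noindent\textbf{Property (I).}
The wedges are sampled before any deletion. The variable $s(u,a)$ is binomial with mean $\lambda c(u,a)/\kappa$. The number of sampled wedges containing a given edge is binomial with mean less than $\lambda$. By~\eqref{eq:chernoff}, property~(I) fails with probability at most $(b^2+m)e^{-\lambda}$.

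\medskip\noindent\textbf{Property (II).}
Fix a star edge $e=(g,u)$. We construct a player for the game of Lemma~\ref{lem:threshold}, with $\Omega=L_g\times L_g$ and hidden sample $A_e$. The player holds all other randomness: the coins of the strategy, the sampled wedges, the lists $A_{e'}$ for $e'\ne e$, and the coins for all draws.

The player simulates the piece and the strategy, omitting $A_e$, its entries in the reverse lists, and the counter of $e$. It can compute $W(e)$ at all times, because this set depends only on the sampled wedges and the deletions. The omitted data affect the piece only through the outcomes of the tests of $e$. In particular, they cannot affect the order of a report, since reports are sorted.

At creation, the player asks the query $(W(e),9/50)$. At every later test of $e$, it asks $(W(e),5/50)$. After a yes answer, $e$ is active, and the simulation continues exactly as the real execution does. After a no answer, $e$ is rejected or released, and the piece never tests it again. This agrees with the termination rule of the game. If $e$ is deleted, the player stops.

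The sets named by the player are thus exactly the sets $W(e)$ at the tests of $e$. There are at most $m+1$ tests. With $\epsilon=1/50$ and $t=1250\lambda$, we have $2\epsilon^2t=\lambda$. By Lemma~\ref{lem:threshold} and a union bound over $e$, property~(II) fails with probability at most $2m(m+1)e^{-\lambda}$.

\medskip\noindent\textbf{Property (IV).}
Condition on a wedge sample that satisfies~(I). Apply Lemma~\ref{lem:rethrow} with the stars as balls, the cells as bins, and the draws as throws. A star can occupy the cell $\{a,a'\}$ only if both vertices are among its leaves, and then it does so with probability at most $2R/\kappa^2$. By~\eqref{eq:weights}, the mean load of this cell is at most
\[
 \frac{2R\,c(a,a')}{\kappa^2}\le52\lambda\,z(a,a')^2\le e^{-3}\capa(a,a').
\]
There are at most $b^2$ cells, and every capacity is at least $\lambda\ge\ln(4b^2)$. Hence~(IV) fails with conditional probability at most $2e^{-\lambda}$.

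\medskip\noindent\textbf{Property (III).}
Condition on the whole execution before one draw of a star $g$. This fixes $W(e)$ for each edge $e$ of $g$, and the new anchor pairs are fresh. If $\rho(e)\ge2/25$, they all miss $W(e)$ with probability at most $e^{-2R/25}\le e^{-\lambda}$. So the probability that~(III) fails at one of the first $n^4$ draws is at most $n^4\kappa e^{-\lambda}$.

Each deletion causes at most $N$ voluntary draws, so $\nu\le Nm\le4b^5$. When~(IV) holds, the total number of draws is therefore at most $N+4b^5\ln(4N)+\lambda\le n^4$.

\medskip
The four failure probabilities sum to at most $n^6e^{-\lambda}$.
\end{proof}

\subsection{Runtime Analysis}

\subsubsection{The Cost of One Piece}

The main cost of a sampled piece comes from Step~(3).

\begin{lemma}\label{lem:marks}
In a good sampled piece, all executions of Step~(3) together perform $O(\lambda m\sqrt{b/\kappa})$ list accesses and marking operations.
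\end{lemma}

\begin{proof}
Marking the star of the deleted edge accounts for at most $m$ operations, and $\kappa\le b$. It remains to consider sweeps and lookups. Fix $u\in B$ with $d_u>0$; a vertex with $d_u=0$ belongs to no live pair. Put
\[
 Z_u=\sum_{a\ne u}z(u,a).
\]
Each ordering $(u,a)$ is processed at most once, because a pair dies at most once.

\medskip\noindent\emph{Sweeps.}
A sweep of $u$ removes the entries of $D_u$. Together with the ordering that triggers it, these entries have total weight at least $\sqrt{d_u}$. Different sweeps use disjoint sets of orderings. Hence there are at most $Z_u/\sqrt{d_u}$ sweeps of $u$. Each costs $O(d_u)$, for a total of $O(Z_u\sqrt{d_u})$.

\medskip\noindent\emph{Lookups.}
During a lookup for $(u,a)$, we have $|D_u|\le Y_u<\sqrt{d_u}$. A cell $\{a,a'\}$ is visited only if $z(a,a')\le\min\{z(u,a),z(u,a')\}$. The number of stars in it is then less than
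\[
 \capa(a,a')\le1100\lambda\,z(u,a)\,z(u,a').
\]
Summing over $a'\in D_u$, the lookup costs $O(\lambda\,z(u,a)\sqrt{d_u})$. Summing over $a$ gives $O(\lambda Z_u\sqrt{d_u})$.

\medskip\noindent\emph{Summing over the block.}
By the Cauchy--Schwarz inequality, \eqref{eq:weights}, and~\eqref{eq:degrees},
\[
 Z_u^2\le b\sum_{a\ne u}z(u,a)^2\le8b\Bigl(b+\frac{d_u}{\kappa}\Bigr).
\]
Thus $\sum_uZ_u^2\le8b(b^2+N)\le16bN$ by~\eqref{eq:stars}. A second application of Cauchy--Schwarz gives
\[
 \sum_uZ_u\sqrt{d_u}\le\sqrt{16bN}\cdot\sqrt{N\kappa}=4N\kappa\sqrt{b/\kappa}\le4m\sqrt{b/\kappa}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:time}
A good piece on $m$ edges takes $\Ot(mb^{1/3})$ time over its whole lifetime, including creation and discarding, plus $O(\log n)$ time for each deletion passed to it.
\end{lemma}

\begin{proof}
The $O(\log n)$ term pays for looking up the deleted edge. A trivial piece otherwise takes $\Ot(m)$ time. The other pieces have $m\ge b^2$, so they can afford tables indexed by pairs.

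An exact piece creates at most $N\kappa^2\le m\kappa$ wedges and removes each at most once. Its time is $\Ot(m\kappa)\le\Ot(mb^{1/3})$.

A sampled piece has $O(\lambda m)$ sampled wedges by~(I), and they are generated in $\Ot(m)$ time without listing the other wedges. Each is removed at most once. The witness lists have $O(\lambda m)$ entries in total. Each entry is initially checked in constant time and lies in at most four reverse lists, and each reverse list is traversed at most once. So these structures, and all executions of Steps~(1) and~(2), take $\Ot(m)$ time.

Lemma~\ref{lem:marks} bounds the cost of Step~(3), and hence also the number of voluntary draws, by $\Ot(m\sqrt{b/\kappa})$. By~(IV), the same bound holds for the forced draws. There are also $N\le m$ initial draws. One draw changes $O(\lambda)$ cells and edges of $H_P$, which takes $\Ot(1)$ time. Since $\kappa>b^{1/3}$, the total is $\Ot(m\sqrt{b/\kappa})\le\Ot(mb^{1/3})$. Discarding a piece costs no more than building the data it holds.
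\end{proof}

\subsubsection{The Cost of All Updates}

\begin{lemma}\label{lem:levels}
Suppose that all pieces created so far are good. Then each block has $O(\log^2n)$ pieces at any time. If a block has received $T$ updates, it has performed $O(T\log^2n)$ placements, created $O(T\log^3n)$ pieces, and spent $\Ot(Tb^{1/3})$ time.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:accept}, each new piece in a placement reduces $|F|$ by at least a $1/16$ fraction. So a placement creates $O(\log n)$ pieces, and their sizes sum to at most $16$ times the initial size of $F$. Each of the $L+1$ levels holds the pieces of at most one placement. This proves the first claim.

A deletion is therefore passed to $O(\log^2n)$ pieces. By Lemma~\ref{lem:release}, the total number of releases is $O(T\log^2n)$. Each placement is caused by an insertion or a release. So the number $p$ of placements is $O(T\log^2n)$, and $O(p\log n)$ pieces are created.

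Suppose that the $j$th placement builds level $i$. We claim that initially $|F|\le2^i$. For $i=L$, this holds because the block has at most $b^3$ edges. For $i<L$, the number $j-2^i$ is divisible by $2^{i+1}$, so levels $0,\dots,i$ were empty after placement $j-2^i$. Every edge of $F$ was therefore placed during the last $2^i$ placements, which proves the claim.

Level $i$ is built at most $p/2^i$ times. Hence the sizes of all pieces ever created sum to at most $16(L+1)p$. Lemma~\ref{lem:time} now gives the time bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Number the pieces of all blocks in order of creation. Conditioned on the history before a piece is created, its input is fixed and its coins are fresh, so Lemma~\ref{lem:good} applies. With probability at least $1-n^{c_0+7}e^{-\lambda}\ge1-n^{-c}$, every piece among the first $n^{c_0+1}$ is good. By Lemma~\ref{lem:levels}, only $O(n^{c_0}\log^3n)<n^{c_0+1}$ pieces can be created while all pieces are good. So on this event every piece of the execution is good.

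A placement makes each edge that it collects active in exactly one new piece. Every inserted or released edge is placed before the update ends. Thus, after each update, every edge of $G$ is active in some piece. Every deletion is passed to all pieces of its block, so $H$ is a subgraph of $G$. By Lemma~\ref{lem:stretch}, it is a $3$-spanner.

There are at most $b$ blocks, each with $O(\log^2n)$ pieces, and each piece contributes $O(b^2\log n)$ edges. Hence $|H|=O(n^{3/2}\log^3n)$. Summing Lemma~\ref{lem:levels} over the blocks, the first $T$ updates take $\Ot(Tb^{1/3})=\Ot(Tn^{1/6})$ time for every $T$, after $O(n)$ time for initialization.
\end{proof}

\end{document}
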